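\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{construction}[equation]{Construction}

\def\Z{\mathbf Z}
\def\F{\mathbf F}
\def\G{\mathbf G}
\def\cO{\mathcal O}
\def\cL{\mathcal L}
\def\cN{\mathcal N}
\def\m{\mathfrak m}
\def\Sym{\mathrm S}
\def\dd{\mathrm d}
\def\RG{\mathrm R\Gamma}
\def\TS{\mathrm{TS}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Un}{Un}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
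\DeclareMathOperator*{\colim}{colim}

\title{The flat Dold--Thom theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth projective variety over an algebraically closed field of characteristic $p$. We prove that the flat cohomology of the symmetric powers of $X$, with coefficients in any finite commutative group scheme of $p$-power order, depends only on the flat homotopy type of $X$. We then determine the flat homotopy type of the infinite symmetric power. It is that of a simplicial commutative group scheme whose homotopy groups are the Cartier duals of the enlarged Artin--Mazur formal groups of $X$.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section*{Introduction}

We compute the $p$-primary flat homotopy type of the infinite symmetric power of a smooth projective variety $X$ over an algebraically closed field $k$ of characteristic $p$. The answer can be summarized as
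\begin{equation*}\tag{$*$}\label{eqn:intro}
\pi_n(\Sym^\infty X)\simeq(\Psi^n_X)^\vee,\qquad \Psi^n_X=\widetilde\Phi^n_X\times H^n(X,\mu_{p^\infty}),\qquad n\geq1 .
\end{equation*}
Here $(-)^\vee$ is Cartier duality, and $\widetilde\Phi^n_X$ is the universal formal group that receives a map from the Artin--Mazur functor $\Phi^n_X$ \cite{AM}. It equals $\Phi^n_X$ whenever that functor is pro-representable. Thus $\Psi^1_X$ is the $p$-primary torsion of the Picard scheme, and for a K3 surface of finite height $\Psi^2_X$ is the enlarged formal Brauer group. The precise meaning of \eqref{eqn:intro} is that $\Sym^\infty X$ is joined to a simplicial commutative affine group scheme with these homotopy groups by a zigzag of maps, each inducing isomorphisms on flat cohomology with coefficients in every finite commutative group scheme of $p$-power order (Theorem~\ref{thm:DT}). We also compute the flat cohomology of each finite symmetric power and show that it is homotopy invariant in the same sense (Theorem~\ref{thm:kunneth}). Both theorems hold for local complete intersections.

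For a prime $l\neq p$, Hoyois proved that the $\Z/l$-local étale homotopy type commutes with symmetric powers \cite{Hoyois}. With the classical Dold--Thom theorem \cite{DT}, this gives the $l$-primary counterpart of \eqref{eqn:intro}. His formula is false at the characteristic for flat cohomology, already for a supersingular elliptic curve (Remark~\ref{rmk:strict}). His method uses the qfh topology, in which $\mu_p$ and $\alpha_p$ are trivial. The closest earlier results at the prime $p$ are the following.
\begin{enumerate}
\item Deligne's symmetric Künneth formulas \cite[XVII, \S5.5]{SGA4} compute the cohomology of $\Sym^dX$ with coefficients in $\cO$ and in $\Z/p$. We use the first of these. They do not cover $\mu_p$, and hence not the $p$-torsion of the Brauer group.
\item Mondal and Reinecke \cite{MR} identify $(\Phi^n_X)^\vee$ with a homotopy group of Toën's affinization of $X$ itself \cite{Toen}, under vanishing hypotheses on $H^i(X,\cO)$. Formula \eqref{eqn:intro} needs no such hypothesis.
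\item Mondal, Moulinos and Yang \cite{MMY} recover Artin--Mazur formal groups from the coniveau filtration on a unipotent homology theory. In \eqref{eqn:intro} they occur as the homotopy groups of an ind-variety, together with a multiplicative part that unipotent theories do not see.
\end{enumerate}

The main difficulty is that $\mu_p$-cohomology is governed by the cotangent complex, while $\Sym^dX$ has wild quotient singularities whose cotangent complex is in general unbounded. We show that it may be replaced by the module of symmetric $1$-forms on $X^d$ (Proposition~\ref{prop:key}). The difference between the two has coherent cohomology. A grading argument shows that the inverse Cartier operator is nilpotent on its fibers, so that it contributes nothing to flat cohomology.

The motivic Steenrod algebra at the characteristic was recently determined by Bachmann and Hopkins \cite{BH}, without symmetric powers. The larger remaining question, whether smooth varieties are dualizable in the stable motivic homotopy category before $p$ is inverted, is not settled here. Our coefficients have motivic weight at most one.

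\subsection*{Conventions}
The field $k$ is algebraically closed of characteristic $p>0$. Algebras, schemes, and unadorned tensor products are over $k$. Complexes are graded cohomologically and are regarded as objects of derived $\infty$-categories.
\begin{itemize}
\item $F$ is the absolute Frobenius. We write $C/F$ and $C/p$ for cofibers.
\item $\TS^dV=(V^{\otimes d})^{\Sigma_d}$, so that $\Sym^d\Spec A=\Spec\TS^dA$.
\item $\RG(-,G)$ is fppf cohomology. It is extended to simplicial schemes by totalization. If $Y$ is pointed, then $\RG(\Sym^\infty Y,G)=\lim_d\RG(\Sym^dY,G)$.
\item $L_A$ is the cotangent complex of $A$ over $k$. The algebra $A$ is \emph{quasisyntomic} if $L_A$ has Tor-amplitude in $[-1,0]$. A \emph{quasisyntomic cover} is a faithfully flat map whose relative cotangent complex has this property \cite[\S4]{BMS}.
\end{itemize}
We often use that totalization commutes with tensor products of cosimplicial complexes that are uniformly bounded below.

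\section{Flat cohomology and the Cartier operator}

\begin{definition}
A map of simplicial (ind-)schemes is a \emph{flat equivalence} if it induces an isomorphism on $H^*(-,G)$ for every finite commutative group scheme $G$ of $p$-power order. It is an \emph{$\cO$-equivalence} if it induces an isomorphism on $H^*(-,\cO)$.
\end{definition}

\begin{lemma}\label{lem:devissage}
An $\cO$-equivalence that induces an isomorphism on $H^*(-,\mu_p)$ is a flat equivalence. Conversely, a flat equivalence is an $\cO$-equivalence if the groups $H^n(-,\cO)$ of its source and target are finite-dimensional.
\end{lemma}

\begin{proof}
Every $G$ is an iterated extension of $\mu_p$, $\alpha_p$, and $\Z/p$. The last two are the kernels of the isogenies $F$ and $F-1$ of $\G_a$. This proves the first claim. In the second, $F$ and $F-1$ are both bijective on the relative coherent cohomology groups. These groups vanish, because a bijective $p$-linear endomorphism of a nonzero finite-dimensional vector space has a nonzero fixed vector.
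\end{proof}

\begin{definition}
A \emph{Cartier diagram} $\cN$ is a pair of maps $\pi,\gamma\colon\Lambda\to\bar\Lambda$ between complexes of $k$-vector spaces, with $\pi$ linear and $\gamma$ $p$-linear. We put
\[
B(\cN)=\fib(\pi),\qquad \nu(\cN)=\fib(\pi-\gamma).
\]
If $B(\cN)=0$, we let $\varphi=\pi^{-1}\gamma$. In this case $\nu(\cN)=\fib(1-\varphi\colon\Lambda\to\Lambda)$.
\end{definition}

For any algebra $R$ there is a Cartier diagram $\Omega_R\rightrightarrows\Omega_R/\dd R$, in which $\pi$ is the projection and $\gamma$ is the inverse Cartier operator, $\gamma(f\,\dd g)=f^pg^{p-1}\dd g$. Let $\cL(R)$ be its left derived functor. It may be computed with any simplicial resolution of $R$ by ind-smooth algebras. It has $\Lambda=L_R$ and $B=R/F$, and it maps naturally to the underived diagram.

The following description of $\mu_p$-cohomology is known; see \cite[\S7]{BL} and \cite{BO}. We recall the argument.

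\begin{proposition}\label{prop:cartier}
For every algebra $R$, the map $\dd\log$ induces a natural equivalence $\RG(R,\mu_p)[1]\simeq\nu(\cL(R))$.
\end{proposition}

\begin{proof}
If $R$ is ind-smooth, this follows from the exactness in the étale topology of
\[
0\to\cO^\times/p\to\Omega\xrightarrow{\pi-\gamma}\Omega/\dd\cO\to0
\]
\cite[0, \S2.4]{IllusieDRW}. The functor of units is left Kan extended from smooth algebras, so we obtain a natural map $R^\times/p\to\nu(\cL(R))$ for all $R$. Its target is the fiber of a map between quasi-coherent complexes, and so it is an étale hypersheaf. It therefore suffices to show that the map is an equivalence when $R$ is strictly henselian. This follows from the ind-smooth case by resolving $R$ by strictly henselian ind-smooth algebras.
\end{proof}

\begin{lemma}\label{lem:pairing}
Let $\cN_0$ and $\cN$ be Cartier diagrams with $B(\cN_0)=B(\cN)=0$. Let $V$ be a graded vector space, finite-dimensional in each degree, with a $p$-linear endomorphism $F$ of degree $0$. Suppose given an isomorphism
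\[
H^*(\Lambda_0)\otimes V\to H^*(\Lambda),\qquad n\otimes v\mapsto n\cdot v,
\]
and a pairing $\langle-,-\rangle\colon H^*(\bar\Lambda_0)\times V\to H^*(\bar\Lambda)$ such that
\begin{equation}\label{eqn:pairing}
\gamma(n\cdot v)=\langle\gamma n,v\rangle,\qquad \pi(n\cdot Fv)=\langle\pi n,v\rangle .
\end{equation}
Then $H^*\nu(\cN)\cong H^*\nu(\cN_0)\otimes_{\F_p}V^{F=1}$.
\end{lemma}

\begin{proof}
We have $\gamma(n\cdot v)=\langle\pi\varphi n,v\rangle=\pi(\varphi n\cdot Fv)$, so $\varphi$ acts on $H^*(\Lambda)$ as $\varphi\otimes F$. In each degree, $V$ is the direct sum of $k\otimes_{\F_p}V^{F=1}$ and a subspace on which $F$ is nilpotent. The operator $1-\varphi\otimes F$ is $(1-\varphi)\otimes1$ on the summand of $H^*(\Lambda)$ coming from the first subspace. It is bijective on the summand coming from the second. The result follows from the long exact sequences of the two fibers.
\end{proof}

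The next lemma is a standard fact about Frobenius modules.

\begin{lemma}\label{lem:fibers}
Let $R$ be a finitely generated algebra, $Q$ a finite $R$-module, and $\varphi\colon Q\to Q$ an additive map with $\varphi(rq)=r^p\varphi(q)$. If $\varphi$ is nilpotent on $Q/\m Q$ for every maximal ideal $\m$, then $1-\varphi$ is bijective.
\end{lemma}

\begin{proof}
The map $\varphi$ extends to the étale sheaf associated with $Q$. It suffices to treat its stalks at closed points, so we may replace $R$ by its henselization at $\m$.

An element fixed by $\varphi$ lies in $\m Q$, hence in $\m^{p^j}Q$ for all $j$, and so it is zero. For surjectivity, lift $\varphi$ to an endomorphism $v\mapsto av^{(p)}$ of a finite free module surjecting onto $Q$, where $a$ is a matrix. For any vector $w$, the equation $v-av^{(p)}=w$ defines an étale $R$-scheme. It has a $k$-point, because an étale endomorphism of a vector group is surjective. Hence it has an $R$-point.
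\end{proof}

\section{Differential forms on symmetric powers}

We call an algebra \emph{free} if it is obtained from a polynomial algebra by inverting some of the variables. Morphisms between free algebras are arbitrary algebra maps.

\begin{construction}\label{con:forms}
Let $A$ be free, let $d\geq1$, and let $G\subset\Sigma_d$ be a subgroup. Put $P=A^{\otimes d}$, $R=P^G$, and $\Lambda_G=(\Omega_P)^G$. The group $G$ permutes the $d$ summands of $\Omega_P$. If $G_i$ is the stabilizer of $i$, we therefore have
\[
\Lambda_G\cong\bigoplus_{i}\Omega_A\otimes(A^{\otimes(d-1)})^{G_i},
\]
where $i$ runs through representatives of the orbits of $G$ on $\{1,\dotsc,d\}$. The element $\omega\otimes g$ of the $i$th summand corresponds to $\sum_{\sigma\in G/G_i}\sigma(g\cdot\mathrm{pr}_i^*\omega)$. Define
\[
\gamma\colon\Lambda_G\to\Lambda_G/\dd R,\qquad \gamma(\omega\otimes g)=\omega'\otimes g^p,
\]
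where $\omega'\in\Omega_A$ represents $\gamma(\omega)\in\Omega_A/\dd A$. The choice of $\omega'$ does not matter, since
\begin{equation}\label{eqn:exact}
\dd a\otimes g^p=\dd\Big(\sum_{\sigma\in G/G_i}\sigma(g^p\cdot\mathrm{pr}_i^*a)\Big)\in\dd R .
\end{equation}
Together with the projection $\pi$, this is a Cartier diagram $\cL_G(A)$. It is functorial in $A$. More generally, one may apply a different map of algebras on each orbit of $G$.
\end{construction}

\begin{lemma}\label{lem:compat}
The map $\Omega_R\to\Lambda_G$ induces a map of Cartier diagrams $\cL(R)\to\cL_G(A)$, which is an equivalence on $B$. Moreover, $\gamma(r\lambda)=r^p\gamma(\lambda)$ for $r\in R$ and $\lambda\in\Lambda_G$, and $\gamma$ is compatible with restriction to subgroups of $G$.
\end{lemma}

\begin{proof}
Define $\psi\colon\Omega_P\to\Omega_P$ by $\psi(f\,\dd x)=f^px^{p-1}\dd x$ for each variable $x$ of $P$. This map is $\Sigma_d$-equivariant, and its restriction to $\Lambda_G$ lifts $\gamma$. This proves the last two claims.

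Let $\tilde P$ be the algebra over $W(k)$ with the same monomial basis as $P$. Let $\tilde F$ be the lift of Frobenius with $\tilde F(x)=x^p$. Then $\psi$ is the reduction of $p^{-1}\tilde F^*$. Since $G$ permutes the monomials, every $r\in R$ lifts to some $\tilde r\in\tilde P^G$. Write $\tilde F(\tilde r)=\tilde r^p+p\delta$. Then $\delta$ is invariant and
\[
\psi(\dd r)=r^{p-1}\dd r+\dd\delta .
\]
Hence $\Omega_R\to\Lambda_G$ commutes with $\gamma$, and we get the required map by composing with the map from $\cL(R)$ to the underived diagram.

If $\dd r=0$ in $\Omega_P$, then $r$ has a unique $p$th root in $P$, which is invariant. As $R$ is reduced, it follows that $R/F\to\dd R\subset\Lambda_G$ is an equivalence.
\end{proof}

\begin{proposition}\label{prop:key}
The map $\nu(\cL(R))\to\nu(\cL_G(A))$ is an equivalence.
\end{proposition}

\begin{proof}
Both sides commute with filtered colimits, so we may assume that $A$ has finitely many variables. Let $\cN_G$ be the cofiber of $\cL(R)\to\cL_G(A)$. By Lemma~\ref{lem:compat}, we have $B(\cN_G)=0$. We must show that $1-\varphi$ is bijective on each of the finite $R$-modules
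\[
Q^j_G=H^j\cofib(L_R\to\Lambda_G).
\]
We have $\varphi(rq)=r^p\varphi(q)$. By Lemma~\ref{lem:fibers}, it suffices to show that $\varphi$ is nilpotent on the fiber of $Q^j_G$ at the image of each point $y=(y_1,\dotsc,y_d)\in(\Spec P)(k)$.

Let $G_y$ be the stabilizer of $y$. After henselizing $R$ at the image of $y$, the $G$-modules $P$ and $\Omega_P$ become induced from their local factors at $y$. So $R\to P^{G_y}$ induces an isomorphism on henselizations, and under this isomorphism $\Lambda_G$ corresponds to $\Lambda_{G_y}$. The $\varphi$-equivariant map $Q^j_G\to Q^j_{G_y}$ is therefore an isomorphism on the fibers in question, and we may assume that $G$ fixes $y$.

The question is local, so we may also assume that no variable is inverted. Translation by $y$ is given by a single automorphism of $A$ on each orbit of $G$. By the functoriality in Construction~\ref{con:forms}, we may thus assume that $y=0$.

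Now give every variable weight $1$. Then $R$ is graded with $R_0=k$, and the point in question is the ideal $R_{>0}$. Using a graded resolution of $R$, we see that $L_R$ is graded and is concentrated in positive weights. The same holds for $\Lambda_G$. The maps $\pi$ preserve weights, and the maps $\gamma$ multiply them by $p$. So $Q^j_G/R_{>0}Q^j_G$ is a finite-dimensional vector space, concentrated in positive weights, on which $\varphi$ multiplies weights by $p$. Hence $\varphi$ is nilpotent on it.
\end{proof}

From now on $G=\Sigma_d$, and we write $\cL_d$ for $\cL_G$. A quasi-isomorphism of simplicial or cosimplicial vector spaces is a homotopy equivalence, so it is preserved by applying $\TS^d$ degreewise. Let $A$ be any algebra and let $P_\bullet\to A$ be a resolution by free algebras. Then the realization $\cL_d(A)=|\cL_d(P_\bullet)|$ has
\begin{equation}\label{eqn:terms}
\Lambda=L_A\otimes\TS^{d-1}A,\qquad B=(\TS^dA)/F .
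\end{equation}
In particular, it does not depend on the resolution, and it is functorial in $A$. Since $\TS^dP_\bullet\to\TS^dA$ is a weak equivalence, Propositions~\ref{prop:cartier} and~\ref{prop:key} give the following.

\begin{corollary}\label{cor:affine}
For every algebra $A$ there is a natural equivalence
\[
\RG(\Sym^d\Spec A,\mu_p)[1]\simeq\nu(\cL_d(A)).
\]
\end{corollary}

If $A$ is augmented, these equivalences are compatible with the maps $\Sym^d\to\Sym^{d+1}$ that add the base point.

\section{The flat cohomology of symmetric powers}

Let $X$ be a quasi-projective local complete intersection. A \emph{presentation} of $X$ is a quasisyntomic hypercover $U_\bullet=\Spec A^\bullet\to X$ by affine schemes, for example the \v Cech nerve of a finite affine open cover. The cotangent complex satisfies flat descent \cite[Theorem 3.1]{BMS}. It is uniformly bounded on quasisyntomic algebras, so it also satisfies descent for these hypercovers:
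\[
\Tot A^\bullet\simeq\RG(X,\cO),\qquad\Tot L_{A^\bullet}\simeq\RG(X,L_X).
\]

\begin{proposition}\label{prop:descent}
If $U_\bullet$ is a presentation of $X$, then $\Sym^dU_\bullet\to\Sym^dX$ is an $\cO$-equivalence and a flat equivalence.
\end{proposition}

\begin{proof}
Since $X$ is quasi-projective, $\Sym^dX$ is covered by finitely many open subschemes $\Sym^dV$ with $V\subset X$ affine and open. Their intersections have the same form, and the preimage of $\Sym^dV$ in $\Sym^dU_\bullet$ is $\Sym^d(U_\bullet\times_XV)$. By Zariski descent we may assume that $X=\Spec A$.

Then $A\to A^\bullet$ is a quasi-isomorphism, hence so is $\TS^jA\to\TS^jA^\bullet$ for all $j$. This proves the first claim, which is Deligne's coherent Künneth formula \cite[XVII, \S5.5]{SGA4}. By \eqref{eqn:terms}, it also shows that $\cL_d(A)\simeq\Tot\cL_d(A^\bullet)$. The second claim now follows from Corollary~\ref{cor:affine} and Lemma~\ref{lem:devissage}.
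\end{proof}

We say that a simplicial scheme $Y_\bullet$ is \emph{admissible} if each $Y_n$ is the spectrum of a quasisyntomic algebra and each group $H^n(Y_\bullet,\cO)$ is finite-dimensional. Presentations of projective local complete intersections are admissible. So are the simplicial schemes $K(G,n)$ for finite commutative group schemes $G$.

\begin{theorem}\label{thm:kunneth}
Let $d\geq1$.
\begin{enumerate}
\item For every quasi-projective local complete intersection $X$, there is a fiber sequence
\[
\RG(\Sym^dX,\mu_p)[1]\to\Lambda\xrightarrow{\pi-\gamma}\cofib\big(\RG(\Sym^dX,\cO)/F\xrightarrow{\dd}\Lambda\big),
\]
where $\Lambda=\RG(X,L_X)\otimes\RG(\Sym^{d-1}X,\cO)$.
\item If $f\colon Y_\bullet\to Y'_\bullet$ is a flat equivalence of admissible simplicial schemes, then $\Sym^df$ is a flat equivalence.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), totalize the equivalence of Corollary~\ref{cor:affine} over a presentation and use Proposition~\ref{prop:descent}.

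For (2), write $Y_\bullet=\Spec A^\bullet$ and $Y'_\bullet=\Spec A'^\bullet$. By Lemma~\ref{lem:devissage}, $f$ is an $\cO$-equivalence, and hence so is $\Sym^jf$ for every $j$. Let
\[
\cN_j=\cofib\big(\Tot\cL_j(A'^\bullet)\to\Tot\cL_j(A^\bullet)\big).
\]
Then $B(\cN_j)=0$, and $\nu(\cN_1)=0$ by hypothesis. It remains to prove that $\nu(\cN_d)=0$.

Put $V=H^*(\TS^{d-1}A'^\bullet)$. It is finite-dimensional in each degree, because $A'^\bullet$ is homotopy equivalent to a cosimplicial vector space with finite-dimensional terms. By \eqref{eqn:terms}, the product $\omega\cdot g=\omega\otimes g$ identifies the cohomology of the term $\Lambda$ of $\cN_d$ with that of $\cN_1$ tensored with $V$. On free algebras, \eqref{eqn:exact} shows that $\langle\omega,g\rangle=\omega\otimes g^p$ is a well-defined natural pairing
\[
\Omega_A/\dd A\times\TS^{d-1}A\to\Lambda_{\Sigma_d}/\dd\TS^dA .
\]
It satisfies \eqref{eqn:pairing} by the definition of $\gamma$. Both pairings and both identities pass to realizations, totalizations, and cofibers. Lemma~\ref{lem:pairing} now gives $\nu(\cN_d)=0$.
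\end{proof}

\begin{corollary}\label{cor:ordinary}
Let $X$ be a projective local complete intersection such that $F$ is bijective on $H^*(X,\cO)$. Then
\[
H^*(\Sym^dX,\mu_p)\cong H^*(X,\mu_p)\otimes_{\F_p}H^*(\Sym^{d-1}X,\Z/p).
\]
\end{corollary}

\begin{proof}
Choose a presentation $\Spec A^\bullet$. The Frobenius of $\TS^jA^\bullet$ is obtained by applying $\TS^j$ to that of $A^\bullet$, so it is a quasi-isomorphism. Hence $B(\Tot\cL_j(A^\bullet))=0$. Apply Lemma~\ref{lem:pairing} to these diagrams for $j=1$ and $j=d$, with the pairings of the previous proof.
\end{proof}

\begin{remark}\label{rmk:strict}
The homotopy type in Theorem~\ref{thm:kunneth} is not the strict symmetric power of \cite[\S2]{Hoyois}. For $d=p$ and $Y=\Spec A$, the latter is the presheaf $Q(Y)\colon R\mapsto Y(R)^p/\Sigma_p$. Tuples off the diagonal have stabilizers of order prime to $p$, so
\[
\RG(Q(Y),\cO)\simeq(A^{\otimes p})^{h\Sigma_p}\times_{A^{h\Sigma_p}}A .
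\]
For $i>0$, the map $a\otimes c\mapsto a^{\otimes p}c$ identifies $A\otimes_{\F_p}H^i(\Sigma_p,\F_p)$ with $H^i(\Sigma_p,A^{\otimes p})$. Restriction to the diagonal then becomes $F\otimes1$. So the cofiber of $\TS^pA\to\RG(Q(Y),\cO)$ has a natural increasing filtration with graded pieces
\[
\fib(F\colon A\to A)\otimes_{\F_p}H^i(\Sigma_p,\F_p)[-i],\qquad i>0 .
\]
Totalize over a presentation of a projective $X$ and consider the lowest nonzero degree. This shows that $Q(X)\to\Sym^pX$ is an $\cO$-equivalence only if $F$ is bijective on $H^*(X,\cO)$. By the proof of Lemma~\ref{lem:devissage}, it is otherwise not a flat equivalence.
\end{remark}

\section{Free commutative group schemes}

Let $A$ be an augmented algebra with augmentation ideal $I$, and let $Y=\Spec A$. Every $f\in\TS^dA$ can be written uniquely as
\[
f(y_1,\dotsc,y_d)=\sum_{J\subset\{1,\dotsc,d\}}f_{|J|}(y_J),\qquad f_e\in\TS^eI .
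\]
Restriction to $\Sym^{d-1}Y$ forgets $f_d$. We put
\[
H(A)=\bigoplus_{e\geq0}\TS^eI\ \subset\ \prod_{e\geq0}\TS^eI=\lim_d\TS^dA .
\]
This is a subalgebra, because a product of functions of $e$ and of $e'$ variables depends on at most $e+e'$ variables. Addition of cycles induces on $H(A)$ the coproduct $\TS^eI\to\bigoplus_{a+b=e}\TS^aI\otimes\TS^bI$, which is cocommutative and conilpotent. Thus $\Un(A)=\Spec H(A)$ is a commutative unipotent group scheme with a map of monoids $\Sym^\infty Y\to\Un(A)$. The Hopf algebra $H(A)$ is the cocommutative version of the construction of Newman and Radford \cite{NR}.

\begin{lemma}\label{lem:universal}
Restriction to $Y$ gives the following isomorphisms.
\begin{enumerate}
\item If $G$ is a commutative unipotent group scheme, $\Hom(\Un(A),G)$ is the group of pointed maps $Y\to G$.
\item If $R$ is a finite local algebra with maximal ideal $\m$, then $\Un(A)^\vee(R)=1+I\otimes\m$.
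\end{enumerate}
\end{lemma}

\begin{proof}
A pointed map $Y\to G$ extends uniquely to a map of monoids $\Sym^\infty Y\to G$. If $f$ is the pullback of $g\in\cO(G)$, then $f_e$ is the image of the iterated reduced coproduct of $g$ with $e$ factors. This vanishes for large $e$ since $G$ is unipotent, which proves (1).

The grouplike elements of $H(A)\otimes R$ are the finite sums of the form $\sum_eu^{\otimes e}$ with $u\in I\otimes R$, the tensor powers being taken over $R$. Such a sum is finite if and only if $u\in I\otimes\m$, and it restricts to $1+u$ on $Y$. This proves (2).
\end{proof}

We use Dieudonné theory in the following form \cite[V, \S1, 4.3]{DG}. The functor
\[
\mathbf D(G)=\colim_m\Hom(G,W_m)
\]
is an anti-equivalence from commutative unipotent group schemes to Dieudonné modules on which the Verschiebung $V$ is locally nilpotent. The kernel of $V$ on $\mathbf D(G)$ is $\Hom(G,\G_a)$.

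By a \emph{pair} $(A,M)$ we mean an augmented algebra $A$ together with a map of abelian groups $M\to\ker(A^\times\to k^\times)$. Put
\[
E(A,M)=\Un(A)\times\Spec k[M].
\]
The evident pointed map $Y\to E(A,M)$ extends to a map of monoids $\Sym^\infty Y\to E(A,M)$. A pair is \emph{free} if $M$ is a free abelian group and $A$ is a polynomial algebra over $k[M]$, with the standard augmentation. Every pair has a functorial simplicial resolution by free pairs. The functor $\cO(E(A,M))=H(A)\otimes k[M]$ takes it to a resolution, since $\TS^e$ and $k[-]$ preserve weak equivalences.

\begin{proposition}\label{prop:invariant}
There is a Cartier diagram $\ell(A,M)$ and there are commutative squares
\begin{equation}\label{eqn:square}
\begin{CD}
\ell(A,M) @>>> \cL(A)\\
@VVV @VV{\omega\mapsto\omega\otimes1}V\\
\cL(\cO(E(A,M))) @>>> \cL_d(A),
\end{CD}
\end{equation}
natural in the pair $(A,M)$ and compatible as $d$ varies, with the following properties.
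\begin{enumerate}
\item The top map is an equivalence on $B$.
\item We have $\nu(\ell(A,M))\simeq M/p$, and the top map induces the Kummer map $M/p\to\RG(A,\mu_p)[1]$.
\item The left map identifies $L_{\cO(E(A,M))}$ with the term $\Lambda$ of $\ell(A,M)$ tensored with $\cO(E(A,M))$.
\end{enumerate}
\end{proposition}

\begin{proof}
It suffices to treat free pairs, naturally, and then to pass to resolutions. Let $(A,M)$ be free, with augmentation $\epsilon$, and write $E=E(A,M)$.

The ideal $I$ is a free $k[F]$-module on the elements $a=m-\epsilon(m)$, where $m$ runs through the monomials that are not $p$th powers. By Lemma~\ref{lem:universal}, the Teichmüller vectors $[a]$ define a homomorphism $\Un(A)\to\prod_aW$, where $W$ is the group scheme of Witt vectors. The induced map $\bigoplus_a\mathbf D(W)\to\mathbf D(\Un(A))$ is bijective on the kernels of $V$, where it is $\bigoplus_ak[F]a\to I$. Since $V$ is surjective on $\mathbf D(W)$, it is bijective on the kernels of all powers of $V$, by induction. Hence $\Un(A)\cong\prod_aW$, and $E$ is a limit of smooth groups.

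Let $\ell$ be the space of invariant $1$-forms on $E$. It has a basis consisting of the forms $\dd\log m$, for $m$ in a basis of $M$, and the forms
\[
\omega_{a,j}=\sum_{i=0}^jx_i^{p^{j-i}-1}\dd x_i,\qquad j\geq0,
\]
where the $x_i$ are the coordinates on the $a$th copy of $W$. (The form $\omega_{a,j}$ is invariant because it is $p^{-j}$ times the differential of the $j$th ghost component.) Modulo exact forms, $\gamma$ sends $\omega_{a,j}$ to $\omega_{a,j+1}$ and fixes $\dd\log m$. Hence $\ell$ and its image $\bar\ell$ in $\Omega_E/\dd\cO(E)$ form a Cartier diagram $\ell(A,M)$. It is natural in the pair and satisfies (3).

The pullback of an invariant form $\omega$ along the sum map $Y^d\to E$ is $\sum_i\mathrm{pr}_i^*(\omega|_Y)$. This is the element $\omega|_Y\otimes1$, so \eqref{eqn:square} commutes.

All forms in $\ell$ are closed, and the exact ones are those killed by the Cartier operator. So they are spanned by the forms $\omega_{a,0}$. These restrict to the basis $\{\dd a\}$ of $\dd A$, which proves (1).

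Finally, $\pi-\gamma$ sends $c\,\omega_{a,j}$ to $c\,\omega_{a,j}-c^p\omega_{a,j+1}$, where $\omega_{a,0}=0$ in $\bar\ell$. It therefore maps the span of the $\omega_{a,j}$ with $j\geq0$ bijectively onto the span of those with $j\geq1$. On the remaining summand $M\otimes_\Z k$, it is $1\otimes(1-F)$. This map is surjective, and its kernel is $M/p$, which maps to $\Omega_A$ by $\dd\log$. This proves (2).
\end{proof}

The term $\Lambda$ of $\ell(A,M)$ lies in degrees $[-1,0]$. This follows from (3), because affine group schemes over $k$ are limits of local complete intersections.

\section{The flat homotopy type of the infinite symmetric power}

In this section $X$ is a pointed projective local complete intersection with $H^0(X,\cO)=k$. For $n\geq1$, its Artin--Mazur functor on finite local algebras $(R,\m)$ is
\[
\Phi^n_X(R)=H^n(X,1+\cO\otimes\m)=\ker\big(H^n(X_R,\G_m)\to H^n(X,\G_m)\big).
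\]
By a connected formal group we mean the Cartier dual of a commutative unipotent group scheme. We do not assume formal smoothness.

\begin{construction}\label{con:E}
Every quasisyntomic algebra $A$ has a quasisyntomic cover $A'$ with $H^i(A',\mu_p)=0$ for all $i>0$. Indeed, by the Kummer sequence, each class of positive degree dies on some syntomic cover. Take the tensor product of such covers over all classes, and repeat countably many times. A given $k$-point lifts at each stage.

The usual inductive construction of split hypercovers now gives a pointed presentation $U_\bullet=\Spec A^\bullet$ of $X$ with $H^i(A^n,\mu_p)=0$ for all $n$ and all $i>0$. Put
\[
M^\bullet=\mu_{p^\infty}(A^\bullet),\qquad E_\bullet=E(A^\bullet,M^\bullet).
\]
Then $E_\bullet$ is a simplicial commutative affine group scheme. Its homotopy groups $\pi_nE_\bullet$ are taken in the abelian category of commutative affine group schemes. They represent the homotopy sheaves of its realization in the fpqc topology.
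\end{construction}

\begin{proposition}\label{prop:groups}
We have $\pi_0E_\bullet=0$. For $n\geq1$ there is an initial homomorphism $\Phi^n_X\to\widetilde\Phi^n_X$ to a connected formal group, and
\[
\pi_nE_\bullet\cong(\widetilde\Phi^n_X)^\vee\times H^n(X,\mu_{p^\infty})^\vee .
\]
This group scheme is profinite, and its first factor has Dieudonné module $\colim_mH^n(X,W_m\cO)$.
\end{proposition}

\begin{proof}
The algebras $A^n$ have no higher cohomology with coefficients in $\mu_{p^\infty}$. By Proposition~\ref{prop:descent} with $d=1$, we get $H^n(M^\bullet)=H^n(X,\mu_{p^\infty})$, and this group is zero for $n=0$. This computes the homotopy groups of $\Spec k[M^\bullet]$.

By Lemma~\ref{lem:universal}(1), we have $\mathbf D(\Un(A^\bullet))=\colim_mW_m(I^\bullet)$. So the Dieudonné module of $\pi_n\Un(A^\bullet)$ is zero for $n=0$, and it is $\colim_mH^n(X,W_m\cO)$ for $n\geq1$. It is a union of modules of finite length, so the group scheme is profinite.

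Let $C^\bullet$ be the complex of formal groups $\Un(A^\bullet)^\vee$, and let $Z^n\subset C^n$ be the cocycles. By Lemma~\ref{lem:universal}(2) and descent, applied to the graded pieces of the $\m$-adic filtration, $\Phi^n_X$ is the cokernel of $C^{n-1}\to Z^n$ in the category of functors. The cokernel of the same map in the category of connected formal groups therefore has the stated universal property. It is the Cartier dual of $\pi_n\Un(A^\bullet)$.
\end{proof}

\begin{lemma}\label{lem:O}
The maps $\Sym^\infty U_\bullet\to E_\bullet\to\Un(A^\bullet)$ are $\cO$-equivalences, and each group $H^n(E_\bullet,\cO)$ is finite-dimensional.
\end{lemma}

\begin{proof}
Since $H^0(I^\bullet)=0$, the cosimplicial vector space $I^\bullet$ is homotopy equivalent to the dual of $N[1]$, for some connective perfect complex $N$. So $\TS^eI^\bullet$ is dual to
\[
L\mathrm{Sym}^e(N[1])\simeq(L{\textstyle\bigwedge^e}N)[e]
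\]
\cite[I, 4.3.2.1]{IllusieCC}. It follows that its cohomology is finite-dimensional and that
\begin{equation}\label{eqn:conn}
H^i(\TS^eI^\bullet)=0\quad\text{for }i<e .
\end{equation}
Thus $\bigoplus_e\TS^eI^\bullet\to\prod_e\TS^eI^\bullet$ is a quasi-isomorphism, and its cohomology is finite-dimensional in each degree. This shows that the composite map is an $\cO$-equivalence.

It remains to show that $k\to k[M^\bullet]$ is a quasi-isomorphism. The complex $M^\bullet$ is equivalent to the sum of its shifted cohomology groups. So the fpqc realization of $\Spec k[M^\bullet]$ is a product $\prod_{n\geq1}K(T_n,n)$ with each $T_n$ diagonalizable. A diagonalizable group $T$ is linearly reductive, so $\RG(K(T,1),\cO)=k$. The bar construction gives the same for $K(T,n)$ by induction, and the claim follows from the Künneth formula.
\end{proof}

\begin{theorem}\label{thm:DT}
Let $X$ be a pointed projective local complete intersection over $k$ with $H^0(X,\cO)=k$. Then the maps
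\[
\Sym^\infty X\longleftarrow\Sym^\infty U_\bullet\longrightarrow E_\bullet
\]
are flat equivalences. The simplicial commutative group scheme $E_\bullet$ is connected, and $\pi_nE_\bullet\cong(\Psi^n_X)^\vee$ for all $n\geq1$.
\end{theorem}

\begin{proof}
The left map is a flat equivalence by Proposition~\ref{prop:descent}, and the homotopy groups are given by Proposition~\ref{prop:groups}. By Lemmas~\ref{lem:O} and~\ref{lem:devissage}, it remains to show that the right map induces an isomorphism on $H^*(-,\mu_p)$.

Apply \eqref{eqn:square} to $(A^\bullet,M^\bullet)$, totalize, and take the limit over $d$. This gives a square of Cartier diagrams
\[
\begin{CD}
\ell @>>> \cL(X)\\
@VVV @VVV\\
\cL(E) @>>> \cL_\infty .
\end{CD}
\]
Let $\cN_0\to\cN$ be the induced map on horizontal cofibers. By Proposition~\ref{prop:cartier} and Corollary~\ref{cor:affine}, we must show that $\nu(\cN)=0$. We will apply Lemma~\ref{lem:pairing} with $V=H^*(E_\bullet,\cO)$. We have $B(\cN_0)=0$ by Proposition~\ref{prop:invariant}(1), and $B(\cN)=0$ by Lemma~\ref{lem:O}.

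First we check that $\nu(\cN_0)=0$. Since $H^1(A^n,\mu_p)=0$, the units of $A^n$ are $p$-divisible, and hence so is $M^n$. Therefore the Kummer map
\[
M^n/p\simeq\mu_p(A^n)[1]\to\RG(A^n,\mu_p)[1]
\]
is an equivalence for every $n$. The claim follows from Proposition~\ref{prop:invariant}(2).

Next we define the pairings. The algebra $\cO(E)$ acts on the bottom row of \eqref{eqn:square}. A function $r$ acts on the terms $\Lambda$ by multiplication by $r$, and on the terms $\bar\Lambda$ by multiplication by $r^p$. Composing these actions with $\cN_0\to\cN$ gives pairings $n\cdot r=rn$ and $\langle n,r\rangle=r^pn$. They satisfy \eqref{eqn:pairing} by Lemma~\ref{lem:compat}.

Finally we show that $H^*(\Lambda_0)\otimes V\to H^*(\Lambda)$ is an isomorphism. It suffices to prove the corresponding statement for each column of the square. For the left column this is Proposition~\ref{prop:invariant}(3).

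For the right column, note that $\cO(E)$ acts on $L_A\otimes\TS^{d-1}A$ through the map $Y\times\Sym^{d-1}Y\to E$ sending $(y,z)$ to $y+z$. So the map $\omega\otimes r\mapsto r(\omega\otimes1)$ factors naturally as
\[
L_A\otimes\cO(E)\xrightarrow{\ \simeq\ }L_A\otimes\cO(E)\longrightarrow L_A\otimes\TS^{d-1}A .
\]
The first map is induced by the automorphism $(y,e)\mapsto(y,y+e)$ of $Y\times E$ over $Y$. The second is restriction along $\Sym^{d-1}Y\to E$. After totalization, the second map is the tensor product of $\RG(X,L_X)$ with
\[
\RG(E_\bullet,\cO)\to\RG(\Sym^{d-1}U_\bullet,\cO).
\]
By Lemma~\ref{lem:O} and \eqref{eqn:conn}, the fiber of this map lies in degrees $\geq d$. Since $\RG(X,L_X)$ lies in degrees $\geq-1$, we obtain an equivalence in the limit over $d$.

Lemma~\ref{lem:pairing} now gives $H^*\nu(\cN)\cong H^*\nu(\cN_0)\otimes_{\F_p}V^{F=1}=0$.
\end{proof}

Each cohomology group of $\Sym^\infty X$ is already attained on a projective scheme:

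\begin{corollary}\label{cor:range}
For every finite commutative group scheme $G$ of $p$-power order and every $n\leq d-2$, we have $H^n(\Sym^dX,G)\cong H^n(E_\bullet,G)$.
\end{corollary}

\begin{proof}
It suffices to show that the fiber of $\RG(\Sym^\infty X,G)\to\RG(\Sym^dX,G)$ lies in degrees $\geq d$ when $G$ is simple. For $\alpha_p$ and $\Z/p$, this follows from \eqref{eqn:conn}. For $\mu_p$, consider the fiber of $\cL_\infty\to\Tot\cL_d(A^\bullet)$. By \eqref{eqn:terms} and \eqref{eqn:conn}, its term $\Lambda$ lies in degrees $\geq d-1$ and its term $B$ lies in degrees $\geq d$. Hence $\nu$ of this fiber lies in degrees $\geq d-1$, as required.
\end{proof}

We end with the unipotent part of the theorem. We use two results of Toën \cite[\S2.3 and Théorème 2.4.1]{Toen}. An $\cO$-equivalence to an affine stack is an affinization. A pointed connected stack whose homotopy sheaves are unipotent affine group schemes is affine.

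\begin{corollary}
Let $X$ be as in Theorem~\ref{thm:DT}.
\begin{enumerate}
\item The affinization of $\Sym^\infty X$ is connected, and its $n$th homotopy sheaf is $(\widetilde\Phi^n_X)^\vee$. This sheaf vanishes for $n>\dim X$.
\item Suppose that $n\geq1$ and that $H^i(X,\cO)=0$ for $i\neq0,n$, as for a Calabi--Yau variety of dimension $n$. Then the affinization of $\Sym^\infty X$ is the Eilenberg--Mac Lane stack $K((\widetilde\Phi^n_X)^\vee,n)$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:descent} and Lemma~\ref{lem:O}, the affinization of $\Sym^\infty X$ is that of the realization of $\Un(A^\bullet)$. This realization is connected and has unipotent homotopy sheaves, so it is affine. Its homotopy sheaves are computed in Proposition~\ref{prop:groups}. Both vanishing statements hold because $H^i(X,\cO)=0$ implies $H^i(X,W_m\cO)=0$ for all $m$.
\end{proof}

\end{document}
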